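\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\evA}{\mathsf{A}}
\newcommand{\evB}{\mathsf{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\setlist[enumerate]{label=(\roman*),itemsep=1pt,topsep=3pt}

\begin{document}

\title{The Fluctuations of the Diameter of Random Hyperbolic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random hyperbolic graph $G_{\alpha,C}(n)$ of Krioukov et al.~\cite{KPKVB10} for $\frac12<\alpha<1$ and arbitrary $C\in\RR$. Kiwi and Mitsche~\cite{KM15} bounded its diameter by a power of $\log n$, and M\"uller and Staps~\cite{MS19} showed that the order is $\log n$. We prove that the diameter has bounded fluctuations, and we describe them to within one unit. There are a constant $\psi>0$ and a deterministic sequence $a_n$ such that, under a suitable coupling, the diameter a.a.s.\ differs by at most $1$ from the sum of the two largest points of a Poisson process on $\ZZ$ with mean $e^{-\psi(t-a_n)}$ on $[t,\infty)$. The largest distance to the center clique asymptotically has a discrete Gumbel law. We also show that the variance of the diameter is $\Theta(1)$, and that its expectation is $2a_n+O(1)=\frac2\psi\log n+O(\log^{\eta}n)$ for every $\eta>1/(2-\alpha)$.
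\end{abstract}

\section{Introduction}\label{sec:intro}
Many large networks are sparse, have power law degrees and strong clustering, and yet have short distances. Krioukov et al.~\cite{KPKVB10} observed that these features all arise from one rule: scatter points in a hyperbolic disc and join those that are close. Gugelmann, Panagiotou and Peter~\cite{GPP12} confirmed the predictions on degrees and clustering, and asked for the expected diameter.

The model $G_{\alpha,C}(n)$ of~\cite{GPP12} is the following. Given $\alpha>\frac12$, $C\in\RR$ and $n\in\NN$, put $R=2\log n+C$.
\begin{itemize}
\item The $n$ vertices have independent polar coordinates $(r,\theta)$, where $\theta$ is uniform in $[0,2\pi)$ and $r$, independently of $\theta$, has density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$ on $[0,R)$.
\item Two vertices are adjacent if their hyperbolic distance $d$, given by
\begin{equation}\label{eq:cosh}
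\cosh d=\cosh(r-r')+2\sinh(r)\sinh(r')\sin^2\tfrac{\theta-\theta'}{2},
\end{equation}
is at most $R$.
\end{itemize}
We always assume $\frac12<\alpha<1$. In this range the average degree is bounded and there is a giant component for every $C$~\cite{BFM15}. It contains the \emph{center clique} $K$, formed by the vertices with $r\le R/2$.

The first bounds on the diameter are due to Kiwi and Mitsche~\cite{KM15}. They proved that all components have diameter $O(\log^{C_0+1+o(1)}n)$, with $C_0=8/((1-\alpha)(2-\alpha))$, and that some component has diameter $\Omega(\log n)$. Friedrich and Krohmer~\cite{FK18} lowered the exponent to $1/(1-\alpha)$, and M\"uller and Staps~\cite{MS19} reached $O(\log n)$. Benjert, Lakis, Lengler and Ravi~\cite{BLLR26} extended this to threshold geometric inhomogeneous random graphs in any dimension. Typical distances are much smaller, of order $\log\log n$~\cite{ABF17}. These results locate the diameter up to a constant factor. For the supercritical Erd\H os--R\'enyi graph $G(n,c/n)$, in contrast, Riordan and Wormald~\cite{RW10} determined it up to a bounded additive error, using a comparison with branching processes that is not available in a clustered graph.

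\medskip
\textbf{Notation.} An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Logarithms are natural, and $\tau:=\log n$. Implicit constants may depend on $\alpha$, $C$ and other fixed parameters. We write $u\sim v$ for adjacency and omit rounding where it plays no role.

\subsection{Results}
Let $D$ be the largest finite graph distance in $G_{\alpha,C}(n)$, and let $H$ be the largest finite graph distance from a vertex to $K$. We prove that there are a constant $\psi=\psi(\alpha,C)>0$ and real numbers
\begin{equation}\label{eq:an}
a_n=\frac{\log n}{\psi}+O(\log^{\eta}n)\qquad\text{for every }\eta>\frac1{2-\alpha}
\end{equation}
with the following property. Let $X_1\ge X_2$ be the two largest points, counted with multiplicity, of a Poisson process on $\ZZ$ with mean $e^{-\psi(t-a_n)}$ on $\{t,t+1,\ldots\}$. Then (see Theorem~\ref{thm:main}) the graph and the process can be coupled so that a.a.s.
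\[
H=X_1\qquad\text{and}\qquad |D-(X_1+X_2)|\le 1 .
\]
Moreover, $D$ is a.a.s.\ the diameter of the giant component. We also show (see Corollary~\ref{cor:moments}) that all moments of $D-2a_n$ are bounded, so that
\[
\EE D=2a_n+O(1)\qquad\text{and}\qquad \mathrm{Var}\,D=\Theta(1).
\]
The width of the window is optimal, since $D$ is not concentrated on any bounded number of values. The constant $\psi$ is defined as a limit, and we do not identify $a_n$ more precisely than in~\eqref{eq:an}.

The diameter is attained between the tips of two long branches that run near the boundary of the disc. Their lengths have bounded fluctuations if each extra step reduces the probability of a branch by a definite factor. We first show that a branch with $k$ steps has probability $e^{-\psi k+o(k)}$, with a power saving in the error. The difficulty is that vertices of large degree interact over long distances, so branches cannot simply be glued together. The resulting estimate is far too rough to compare $k$ with $k+1$. We therefore prove that a long branch contains many copies of a local pattern, and that many of these copies separate its tip from the center. In each such copy an optional vertex shortens the branch by exactly one step. The law of the length is then essentially a convolution with a binomial law, and this forces the ratio of consecutive tail probabilities to tend to $e^{-\psi}$.

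Several ideas come from earlier work. The approximation by a graph on the line is due to Fountoulakis and M\"uller~\cite{FM18}. Controlling shortest paths by counting empty dyadic boxes is the method of~\cite{MS19}. Pattern theorems, and their use for ratio limits, go back to Kesten~\cite{Kes63}. Van der Hofstad and Redig~\cite{HR06} and van der Hofstad and Kager~\cite{HK08} used such ratio limits to obtain Gumbel statistics for the largest cluster in percolation.

\subsection{Organization}
Section~\ref{sec:prelim} collects geometric and probabilistic preliminaries. Section~\ref{sec:line} establishes the exponential rate and the pattern theorem. In Section~\ref{sec:sector} we prove the ratio limit theorem, and in Section~\ref{sec:diam} we deduce the results on the diameter.

\section{Conventions, background results and preliminaries}\label{sec:prelim}
We describe a point $v$ by its \emph{position} $x_v=\frac12e^{R/2}\theta_v$ and its \emph{weight} $w_v=e^{(R-r_v)/2}\ge1$. Positions lie on a circle of length $\pi e^{R/2}=\Theta(n)$, and $K$ consists of the vertices of weight at least $e^{R/4}=\Theta(\sqrt n)$. The length of an edge is the distance between the positions of its ends. Two points of weights $w,w'$ are adjacent if and only if their positions are within a threshold $\phi(w,w')$ of each other. This threshold is nondecreasing in both weights, because a ball of radius $R$ about a point of the disc is convex and contains the origin. Setting $d=R$ in~\eqref{eq:cosh} gives, for a small constant $c>0$,
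\begin{equation}\label{eq:phi}
\phi(w,w')=ww'\big(1+O((ww'/n)^2)\big)\qquad\text{if }ww'\le cn .
\end{equation}
By monotonicity, $\phi(w,w')=\Theta(\min\{ww',n\})$ in all cases.

Until Section~\ref{sec:diam}, $G$ denotes the Poissonized graph, whose number of vertices is Poisson with mean $n$. We compare it with the \emph{line model} $\Gamma$ of~\cite{FM18}. The vertices of $\Gamma$ form a Poisson process on $\RR\times[1,\infty)$ with intensity $2\alpha\lambda w^{-2\alpha-1}\,dx\,dw$, where $\lambda=e^{-C/2}/\pi$, and its threshold is exactly $ww'$. The intensity of $G$ is that of $\Gamma$ multiplied by $(1-e^{-2\alpha r})(1-e^{-\alpha R})^{-2}$.

\begin{lemma}\label{lem:couple}
Fix $A>0$. The subgraphs of $G$ and $\Gamma$ induced by an interval of length at most $\tau^A$ can be coupled so that they have the same points and edges with probability at least $1-n^{-2\alpha+o(1)}$.
\end{lemma}
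\begin{proof}
The two intensities differ in total variation by $O(e^{-\alpha R})=O(n^{-2\alpha})$ per unit of length. Pairs with $ww'\ge2\tau^A$ are adjacent in both models. For the other pairs the thresholds differ by at most $n^{-2+o(1)}$, by~\eqref{eq:phi}. Hence the expected number of pairs on which the two rules disagree is at most $n^{-2+o(1)}$.
\end{proof}

In the next two lemmas the graph is either $\Gamma$, or the subgraph of $G$ induced by an arc shorter than half the circle, which we identify with an interval. In the second case, numerical bounds on weights are claimed only when all weights involved are $\tau^{O(1)}$. Almost surely all positions are distinct.

A vertex lies \emph{under} the edge $ee'$ if its position is strictly between $x_e$ and $x_{e'}$. Two sets of vertices \emph{touch} if they intersect or are joined by an edge. The \emph{span} of a path is the smallest interval that contains its positions, and a path is \emph{monotone} if its positions are. A \emph{crossing} is a monotone path which is a shortest path between its ends in the subgraph induced by its span. Subpaths of crossings, and monotone subpaths of shortest paths, are crossings. An induced path has at most two vertices in any clique. It therefore has $O(L+1)$ vertices in an interval of length $L$, and at most $2L+2$ in the case of $\Gamma$. Finally, since the threshold is monotone,
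\begin{equation}\label{eq:order}
\text{if $z$ lies under $ee'$ and $w_z\ge w_e$, then $z\sim e'$.}
\end{equation}

\begin{lemma}\label{lem:geom}
The following statements hold.
\begin{enumerate}
\item If a path has a vertex under $ee'$ and does not touch $\{e,e'\}$, then all its vertices lie under $ee'$ and are lighter than both $e$ and $e'$. Their weights are also less than $\frac23\max\{w_e,w_{e'}\}$.
\item An induced path whose ends are its leftmost and rightmost vertices is monotone.
\item An induced path with weights at most $W\ge2$ is a concatenation of $O(\log W)$ monotone paths.
\item At most four vertices of a crossing lie under any given edge contained in its span.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $x_e<x_z<x_{e'}<x_{z'}$ and $z\sim z'$. By~\eqref{eq:order}, $z\sim e$ if $w_z\ge w_{e'}$, and $e'\sim z'$ otherwise. So the path cannot get out from under $ee'$, and its vertices are lighter than $e$ and $e'$ by~\eqref{eq:order}. Each such vertex $z$ satisfies $\phi(w_z,w_e)+\phi(w_z,w_{e'})<\phi(w_e,w_{e'})$, which gives the last claim.

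(ii) Let the path be $u_0,\ldots,u_k$, with $u_0$ leftmost. Suppose that some pair of vertices is out of order, and let $u_m$ be the heaviest vertex in such a pair. By symmetry, some earlier vertex lies to the right of $u_m$. Then $u_m$ lies under an edge $u_iu_{i+1}$ with $i+1<m$ and with $u_{i+1}$ to the right of $u_m$. By the choice of $u_m$ and~\eqref{eq:order} we get $u_m\sim u_i$, a contradiction.

(iii) Splitting at the leftmost vertex, we may assume that the path $u_0,\ldots,u_{i}$ ends at an extreme vertex. Let $u_{i'}$ be the opposite extreme vertex. By (ii), $u_{i'},\ldots,u_{i}$ is monotone, and we repeat the procedure with $u_0,\ldots,u_{i'}$. The vertices $u_0,\ldots,u_{i'-2}$ lie under edges of $u_{i'},\ldots,u_i$ and do not touch this path. By (i), the maximum weight drops by a factor $\frac23$ every three rounds.

(iv) Let $u_a,\ldots,u_b$ be the vertices of the crossing that lie under $ee'$. By (i), both $u_{a-1}u_a$ and $u_bu_{b+1}$ touch $\{e,e'\}$. Hence $b-a\le3$.
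\end{proof}

\begin{lemma}\label{lem:cut}
Consider one induced path, or two that do not touch, with weights at most $W\ge 2$ and with $k$ edges in total. They contain $O(\log^2W)$ monotone subpaths with disjoint spans and with $k-O(\log^2W)$ edges in total.
\end{lemma}
\begin{proof}
Deleting the turning vertices leaves $r=O(\log W)$ monotone paths, no two of which touch. If one of them has a vertex in the span of another, then by Lemma~\ref{lem:geom}(i) it lies under a single edge of the latter. Delete these edges, of which there are at most $r^2$.
\end{proof}

Next we recall the familiar fact that vertices of moderately large weight are close to the center. Let $\calE$ be the event that, for every $w\in[1,e^{R/4}]$, every arc of length $w^{2\alpha}\tau^2$ contains a vertex of weight at least $w$. A union bound over dyadic values of $w$ and a grid of arcs gives $\Pr(\calE^c)=e^{-\Omega(\tau^2)}$, both in $G$ and in $G_{\alpha,C}(n)$. Fix $\beta>1$ with $\beta(2\alpha-1)<1$, and put
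\[
\Lambda=\tau^{3/(1-\beta(2\alpha-1))},\qquad \ell_0=\Lambda^2\tau^2,\qquad \sigma=\tfrac1{20}(2\alpha-1)(1-\alpha).
\]
A vertex is \emph{high} if its weight is at least $\Lambda$, and a path is \emph{low} if it touches no high vertex. We call an induced path \emph{taut} if its weights are below $\Lambda$, its span has length at most $\ell_0$, and its monotone subpaths are crossings.

Divide the circle into $m=\lfloor n^\sigma\rfloor$ equal \emph{sectors}, and let $G_S$ be the subgraph induced by the sector $S$. The \emph{depth} $T(v)$ of a vertex $v$ is its graph distance to $K$. For $v\in S$, let $T_S(v)$ be its graph distance to $K\cap S$ in $G_S$.

\begin{lemma}\label{lem:high}
There is a $g=O(\log\tau)$ such that on $\calE$ the following hold in $G$ and in each $G_S$. Every high vertex is joined to $K$ by a path of high vertices with at most $g$ edges. Every low shortest path is taut. Every other shortest path consists of a low initial part, a low final part (either may be empty), and $O(g)$ further edges. In particular, all finite distances are $O(\ell_0)$.
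\end{lemma}
\begin{proof}
Take a high vertex of weight $w<e^{R/4}$, and let $w'=\min\{w^\beta,e^{R/4}\}$. Then $(w')^{2\alpha}\tau^2\le ww'/\tau$ and $(w')^{2\alpha}\tau^2\le n^{\alpha+o(1)}$. So the vertex has a neighbor of weight at least $w'$ within distance $n^{\alpha+o(1)}$ on either side. Iterating, always towards the same end of the sector, we reach $K$ in $O(\log\tau)$ steps. By~\eqref{eq:order} the span of a low path contains no high vertex, so its length is at most $\ell_0$. Finally, any two vertices that touch high vertices are at graph distance at most $2g+3$.
\end{proof}

We will return to the model with exactly $n$ vertices by means of the following standard comparison.

\begin{lemma}\label{lem:depoisson}
Let an event be determined by the vertices in a set of arcs covering a fraction $p\le\frac12$ of the circle. Let $P$ and $P'$ be its probabilities in $G$ and in $G_{\alpha,C}(n)$, respectively. Then $P'=O(P)$. If $p=O(n^{-\sigma})$, then $P'=(1+o(1))P+O(e^{-n^{\Omega(1)}})$.
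\end{lemma}
\begin{proof}
At a configuration with $k$ points in the arcs, the density of the second law with respect to the first is $\Pr(\mathrm{Po}(n-np)=n-k)/\Pr(\mathrm{Po}(n)=n)$. By Stirling's formula this is $O(1)$. If $p=O(n^{-\sigma})$, it is $1+o(1)$ whenever $|k-np|\le n^{1/2-\sigma/4}$. By Chernoff's bound the other values of $k$ have probability $e^{-n^{\Omega(1)}}$.
\end{proof}

\section{Long crossings in the line model}\label{sec:line}
In this section the graph is $\Gamma$, $A\ge3$ is an arbitrary constant, and $k$ is large. We write
\[
\eta_0=\frac1{2-\alpha},\qquad \Delta(k)=k^{\eta_0}\log k,\qquad h_k=2k^{\eta_0/2}.
\]
Let $Z(k,\ell)$ be the probability that $[0,\ell]$ contains a crossing with $k$ edges.

\subsection{Useful bounds}
We first show that a crossing is unlikely to be spread out. Given $L\geq1$, the intervals $[i2^sL,(i+1)2^sL)$ are the \emph{nodes} of level $s$, and the nodes of level $0$ are the \emph{cells}. Let $s_0\ge0$ be minimal with $2^{s_0}L>k^A$. For a crossing $\pi$ in $[0,k^A]$, let $\calT_L(\pi)$ be the binary tree formed by the nodes of level at most $s_0$ that contain a vertex of $\pi$.

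\begin{lemma}\label{lem:tree}
There are $L_0,c>0$, independent of $A$, such that for all $L\ge L_0$ and $M\ge\log^4k$, the probability that some crossing $\pi$ in $[0,k^A]$ has $|\calT_L(\pi)|\ge M$ is at most $\exp(-cL^{1-\alpha}M)$.
\end{lemma}
\begin{proof}
A \emph{hub} of a node $I$ is a vertex in $I$ with $2|I|\le w^2<4|I|$. Nodes lack hubs independently, each with probability $\exp(-c_1|I|^{1-\alpha})$ for a constant $c_1>0$. Hubs of a node and of its parent are adjacent.

Call a node of $\calT=\calT_L(\pi)$ \emph{regular} if it has a hub and is contained in the span of $\pi$. Consider a connected component of regular nodes whose top has level $s$. Among its nodes of a given level, hubs of the leftmost and the rightmost are joined by a path with at most $2s$ edges inside the span. Each node in between contains a vertex of $\pi$. By Lemma~\ref{lem:geom}(iv), the component has at most $10s+2$ nodes on each level, and hence at most $10(s+1)^2$ in all. The root is not regular, so each component hangs from an irregular node. Therefore $|\calT|\le20\sum(s+1)^2$, where the sum is over the irregular nodes and $s$ is their level.

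At most two nodes per level are not contained in the span, and they contribute $O(\log^3k)$. So if $|\calT|=M'\ge M$, the hubless nodes of $\calT$ satisfy $\sum(s+1)^2\ge M'/40$. There are at most $8^{M'}$ ways to choose a tree with $M'$ nodes and a set of its nodes. A given set with $\sum(s+1)^2\ge M'/40$ is hubless with probability $\exp(-\Omega(L^{1-\alpha}M'))$, since $2^{s(1-\alpha)}=\Omega((s+1)^2)$. Now sum over $M'\ge M$.
\end{proof}

Crossings with bounded weights are easy to glue. For $h\ge2$, a crossing is \emph{$h$-flat} if no vertex in its span has weight above $h$. For $\ell\in\frac12\NN$, we call $[0,\ell]$ an \emph{$(h,k)$-corridor} if none of its vertices has weight above $h$ and it contains a crossing from $[0,\frac12]$ to $[\ell-\frac12,\ell]$ with at least $k$ edges. Translates of corridors are also called corridors. Let $Y(h,k)$ be the supremum over $\ell$ of the probability of this event. Edges in a corridor have length at most $h^2$, so $Y(h_k,k)\le Z(k,k^3)$.

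\begin{lemma}\label{lem:corridor}
The following statements hold uniformly in $h\ge2$ and $k,k',\ell\ge1$.
\begin{enumerate}
\item Fix $B\ge1$. In an $(h,k)$-corridor, every path that starts within distance $Bh^2$ of one end and finishes within distance $Bh^2$ of the other has at least $k-O(h^2)$ edges.
\item $Y(h,k)\ge e^{-O(k)}$ and $Y(h,k+k')\ge e^{-O(h^2)}Y(h,k)Y(h,k')$.
\item The probability that $[0,\ell]$ contains an $h$-flat crossing with at least $k$ edges is $O(\ell^2)Y(h,k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\pi$ be the crossing of the corridor. We may assume that the corridor is longer than a large multiple of $h^2$. Passing to a subpath and increasing $B$, we may also assume that the given path lies in the span of $\pi$. Some vertex of $\pi$ is at distance between $Bh^2$ and $(B+1)h^2$ from the left end. The path contains this vertex or has an edge over it. By Lemma~\ref{lem:geom}(i), the path touches $\pi$ within distance $O(h^2)$ of the left end, and the same holds at the right end. Only $O(h^2)$ vertices of $\pi$ are that close to an end, and $\pi$ is a shortest path in its span.

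(ii) For the first bound, require one vertex in each of $k+1$ tiny boxes at spacing $0.6$ and with weights close to $1$, and no other vertices. For the second, place two corridors side by side. Their crossings are joined by an edge. A shortest path between the outer ends of these crossings, within the interval they delimit, is a crossing by Lemma~\ref{lem:geom}(ii). By (i) it has at least $k+k'-O(h^2)$ edges. Attaching a third corridor, as in the first bound, restores the lost edges at a cost $e^{-O(h^2)}$.

(iii) Round the span outwards to multiples of $\frac12$, which leaves $O(\ell^2)$ possible intervals. The interval becomes a corridor once the vertices heavier than $h$ within distance $\frac12$ of its ends are deleted. This event is independent of the deleted vertices, and with probability at least $e^{-\lambda}$ there are none.
\end{proof}

\subsection{The exponential rate}
A general crossing will be cut at heavy vertices into flat pieces. There are too many pieces to pay $e^{O(h^2)}$ for each, so we need pieces that can be glued at polynomial cost. Let $h\ge2$, $0<\zeta\le\frac12$ and $0<\xi\le\zeta/(10h^2)$. An interval $(y,y')$ is a \emph{$j$-well} if its vertices have weights below $h$ and the following holds. Whenever two \emph{posts}
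\[
q\in[y-\xi,y]\times[h,h+\xi],\qquad q'\in[y',y'+\xi]\times[h,h+\xi]
\]
are added to the subgraph induced by $(y,y')$, their graph distance is finite and at least $j$.

\begin{lemma}\label{lem:well}
Let $u_0,u_1,\ldots$ be a crossing from left to right, such that no vertex in its span has weight in $(h-\zeta,h+\zeta)$. Call a vertex of the span heavy if its weight exceeds $h$. Suppose that $u_a,\ldots,u_b$ are the vertices of the crossing strictly between two consecutive heavy vertices, and that $b-a\ge4$. Then between these two heavy vertices there is a $(b-a-2)$-well with endpoints in $\xi\ZZ$.
\end{lemma}
\begin{proof}
Write $(x_i,w_i)$ for the coordinates of $u_i$. Either $u_{a-1}$ is heavy, or a heavy vertex lies under $u_{a-1}u_a$ and is adjacent to $u_a$ by~\eqref{eq:order}. So we may let $p$ be the rightmost heavy neighbor of $u_a$ to its left. Let $y$ be the least element of $\xi\ZZ$ with
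\[
y\ge\max\{x_p,\ x_a-hw_a+\xi\}.
\]
Define $p'$ and $y'$ symmetrically at $u_b$. Then $y<x_a+\xi$, $y'>x_b-\xi$, and $u_{a+2}$ lies in $(y,y')$. A heavy vertex in $(y,x_a)$ would be adjacent to $u_a$, contrary to the choice of $p$. Hence $(y,y')$ contains no heavy vertex.

Let $q,q'$ be posts, and let $u_i$ be the first of $u_a,\ldots,u_b$ to the right of $y$. If $i=a$, then $x_a-x_q\le hw_a$. If $i>a$, then $x_i-x_q\le\xi+(h-\zeta)w_i\le hw_i$. In both cases $q\sim u_i$. By symmetry, the posts are connected.

Let $\calQ=\{(x,w):x<x_a,\ w<w_a\}$. We claim that \emph{a point $v\notin\calQ$ to the right of $y$ which is adjacent to $q$, or to a point of $\calQ$, touches $\{p,u_a\}$.} If $x_v<x_a$, then $v\sim p$ by~\eqref{eq:order}. If $x_v\ge x_a$ and $v$ has a neighbor in $\calQ$, then $v$ touches $u_a$. It remains to treat the case $x_v\ge x_a$, $v\sim q$ and $v\not\sim p$. Here
\[
x_p+(h+\zeta)w_v<x_v\le y+(h+\xi)w_v .
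\]
Thus $y>x_p+\xi$, and so $y<x_a-hw_a+2\xi$. Put $s=w_v-w_a$. Using $p\sim u_a$ and $v\not\sim p$ for the first inequality, and $v\sim q$ for the second, we get
\[
w_ps<x_v-x_a\le(h+\xi)s+2\xi h .
\]
Since $w_p\ge h+\zeta$, this gives $s<4\xi h/\zeta$ and then $x_v-x_a<1$. So $v$ touches $u_a$, which proves the claim.

Take a path from $q$ to $q'$ through the vertices of $(y,y')$, and apply the claim to its first vertex after $q$ that is not in $\calQ$. We obtain a path from $\{p,u_a\}$ to $q'$ with no more edges. The mirror image of the claim turns this into a path from $\{p,u_a\}$ to $\{p',u_b\}$, again with no more edges, that uses only vertices of the span. Such a path has at least $b-a-2$ edges.
\end{proof}

We can now compare arbitrary crossings with corridors.

\begin{lemma}\label{lem:normal}
$Z(k,k^A)\le e^{O(\Delta(k))}\,Y(h_k,k)$.
\end{lemma}
\begin{proof}
Let $L=k^{\eta_0}$, $\zeta=k^{-A}$, $\xi=k^{-A-2}$, and $M=C'k^{\eta_0}$ for a large constant $C'$. Note that $L^{1-\alpha}M=C'k$. By Lemma~\ref{lem:tree}, Chernoff's bound and Lemma~\ref{lem:corridor}(ii), outside an event of probability at most $Y(h_k,k)$, the interval $[0,k^A]$ contains $O(k^A)$ vertices and every crossing in it has vertices in at most $M$ cells. By the pigeonhole principle there is then an $h\in2\zeta\ZZ\cap[\sqrt L,2\sqrt L-1]$ such that no weight lies in $(h-\zeta,h+\zeta)$.

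Let $\pi$ be a crossing with $k$ edges. The heavy vertices of its span divide its non-heavy vertices into segments. The heavy vertices in one cell form a clique, since $L\le h^2$. By Lemma~\ref{lem:geom}(iv), a cell contains at most six heavy vertices of $\pi$ and meets at most six segments. So there are at most $6M$ segments, and they contain all but $6M$ vertices of $\pi$.

Apply Lemma~\ref{lem:well} to every segment with at least four edges that lies between two heavy vertices. There are at most two segments not enclosed by heavy vertices, and they are $h$-flat crossings. After removing two vertices from its inner end, each of these is separated from the rest by an integer. We obtain disjoint intervals of two kinds: at most $6M$ wells, the $i$-th being a $j_i$-well with $j_i\ge2$, and at most two intervals containing $h$-flat crossings with $k_1$ and $k_2$ edges. Here $k_1+k_2+\sum j_i\ge k-O(M)$. There are $k^{O(M)}$ choices for $h$, the intervals and the integers, and for each choice the corresponding events are independent.

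To bound the probability of the wells, translate them so that they follow one another, with a gap of width $\xi$ between consecutive ones and at both ends. Require each gap to contain exactly one vertex, with weight in $[h,h+\xi]$. This has probability $k^{-O(1)}$ per gap, and it provides posts for all the wells. Consecutive posts are not adjacent, so they are more than $h^2$ apart. By~\eqref{eq:order} and $(h+\xi)^2<2h^2$, no edge incident to a post passes over another post. Any other edge passes over at most one post, which is then adjacent to both of its ends.

A shortest path between the two extreme posts is monotone. Inserting the missing posts into it adds at most one edge per well, and yields a path with at least $\sum j_i$ edges. So this shortest path is an $h_k$-flat crossing with at least $\sum(j_i-1)$ edges. By Lemma~\ref{lem:corridor}(iii), each choice therefore has probability at most
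\[
k^{O(M)}\,Y(h_k,k_1)\,Y(h_k,k_2)\,Y\Big(h_k,\sum(j_i-1)\Big),
\]
where factors corresponding to absent parts are omitted. By Lemma~\ref{lem:corridor}(ii), this is at most $e^{O(M\log k+h_k^2)}Y(h_k,k)$.
\end{proof}

\begin{lemma}\label{lem:rate}
There is a constant $\psi=\psi(\alpha,C)\in(0,\infty)$ such that, for every $A\ge3$, both $Z(k,k^A)$ and $Y(h_k,k)$ are $e^{-\psi k+O(\Delta(k))}$.
\end{lemma}
\begin{proof}
Put $z(k)=-\log Z(k,k^3)$. By Lemma~\ref{lem:normal}, it suffices to show that $z(k)=\psi k+O(\Delta(k))$. Let $k\le k'\le2k$ and $s=k+k'$. Lemmas~\ref{lem:corridor}(ii) and~\ref{lem:normal} give
\[
Z(s,s^3)\ge Y(h_s,s)\ge e^{-O(\Delta(s))}Z(k,k^3)Z(k',k'^3).
\]
Conversely, a crossing with $s$ edges contains crossings with $k-1$ and $k'-1$ edges on either side of an integer. Thus $Z(s,s^3)\le s^3Z(k-1,s^3)Z(k'-1,s^3)$. By the same two lemmas, $Z(k-1,s^3)\le e^{O(\Delta(s))}Z(k,k^3)$, and likewise for $k'$. Hence
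\[
z(k+k')=z(k)+z(k')+O(\Delta(s)).
\]
Splitting an integer $r$ repeatedly into nearly equal halves, and using $\eta_0<1$ to sum the errors, we get $z(rk)=rz(k)+O(r\Delta(k))$ uniformly in $r$. Comparing both $z(k)/k$ and $z(r)/r$ with $z(rk)/(rk)$ shows that $z(k)/k$ converges to a finite limit $\psi$, and that $z(k)=\psi k+O(\Delta(k))$. A crossing with $k$ edges meets at least $k/(2L_0+2)$ cells of length $L_0$, so $\psi>0$ by Lemma~\ref{lem:tree}.
\end{proof}

\subsection{A pattern theorem}
Let $0<\varepsilon<10^{-3}$. A \emph{window} is an interval $[y,y+8)$ with $y\in8\ZZ$. It carries twelve boxes $B_1,\ldots,B_{12}$ and an \emph{optional box} $B_*$. The positions in $B_i$ range over $y+0.6i+[0,\varepsilon]$, and those in $B_*$ over $y+3.9+[0,\varepsilon]$. The weights range over $[1,1+\frac\varepsilon2]$ in the \emph{inner} boxes $B_5,B_6,B_7,B_8,B_*$, and over $(1+\frac\varepsilon2,1+\varepsilon]$ in the other eight.

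A window holds a \emph{pattern} if it has exactly one vertex $z_i$ in each $B_i$ and all its other vertices, if any, lie in $B_*$. Then $z_1,\ldots,z_{12}$ is an induced path, and a vertex of $B_*$ is adjacent to $z_5,\ldots,z_8$ but to no other $z_i$. The vertices in inner boxes are called \emph{inner}, and the other eight are the \emph{guards}. A path \emph{traverses} the pattern if it contains all the guards and its span contains the window. A crossing with $k$ edges is \emph{poor} if it traverses fewer than $\delta k$ patterns.

\begin{lemma}\label{lem:pattern}
There are $\varepsilon,\delta>0$ such that the following holds for every $A$ and all large $k$. If any two points $u,u'$ with positions in $[0,k^A]$ are added to $\Gamma$, then the probability that they are joined by a poor crossing with $k$ edges is at most $e^{-(\psi+\delta/2)k}$.
\end{lemma}
\begin{proof}
We consider only the interval between $u$ and $u'$. Let $\pi$ be a poor crossing from $u$ to $u'$ with $k$ edges, and let $\pi^\circ$ be $\pi$ without its ends. By Lemma~\ref{lem:tree}, we can fix $L\ge 8$ so that $|\calT_L(\pi^\circ)|\le k/400$ outside an event of probability $e^{-2\psi k}$. Then at least $k/(4L)$ cells are \emph{crowded}, meaning that they contain at least $100$ vertices of $\pi^\circ$.

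Call a cell \emph{spoiled} if it contains a vertex of $\Gamma$ of weight at most $1+\varepsilon$. The probability that some tree with at most $k/400$ nodes has at least $k/(8L)$ spoiled cells is at most $k8^{k/400}(2\lambda\varepsilon L)^{k/(8L)}$. We fix $\varepsilon$ so small that this is below $e^{-2\psi k}$. Outside the two exceptional events there are at least $k/(16L)$ crowded unspoiled cells, no two of them neighbors.

In such a cell, let $u_a$ and $u_b$ be the first and last vertices of $\pi^\circ$. Let $J$ be the largest interval strictly between them with endpoints in $\frac1{10}\ZZ$. Vertices two steps apart on $\pi$ are at distance more than $1$. So there is a window $W\subset J$ with at least five vertices of $\pi$ in $J$ on either side of it. We call $(J,W)$ a \emph{slot}.

Let $r=\lceil\delta k\rceil$, take a family $\calS$ of $r$ slots in distinct cells among those just found, and resample the vertices in their intervals $J$. With probability at least $p_0^r$, where $p_0=p_0(L,\varepsilon)>0$, the following happens in every slot: all new weights are at most $1+\varepsilon$, the window $W$ holds a pattern, and each interval of the grid $\frac1{10}\ZZ$ in $J\setminus W$ contains a vertex. Call a pattern \emph{forced} if every path from $u$ to $u'$ traverses it. We claim that the new configuration then has three properties.

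First, \emph{the distance from $u$ to $u'$ is finite and at least $k-(2L+2)r$.} Indeed, the new vertices in $J$ connect $u_a$ to $u_b$. An old vertex outside $J$ that is adjacent to a new vertex in $J$ touches $\{u_a,u_b\}$, because $u_a$ and $u_b$ are heavier than the new vertices and within $\frac1{10}$ of $J$. So in any new path we can replace the part between the first and last visits to $J$ by at most $2L+2$ vertices of $\pi$. Doing this for every slot gives an old walk from $u$ to $u'$.

Second, \emph{the patterns in the windows of $\calS$ are forced.} If an old vertex outside $J$ had a new neighbor in $W$ or on the far side of $W$, it would be adjacent to five vertices of $\pi$, which is impossible for a crossing. By Lemma~\ref{lem:geom}(iv), no edge between old vertices passes over $W$. Edges between new vertices have length at most $(1+\varepsilon)^2$. So a path can get past $W$ only by using all the guards.

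Third, \emph{there are at most $(L+1)r$ forced patterns.} A forced pattern whose window meets none of the intervals $J$ was traversed by $\pi$, and each $J$ meets at most $L/8+2$ windows.

For a deterministic family $\calS$, let $\mathcal A_\calS$ be the event that $\calS$ arises as above from some poor crossing, and let $\mathcal B_\calS$ be the event that the three properties hold. Resampling preserves the law of the process, so $p_0^r\,\Pr(\mathcal A_\calS)\le\Pr(\mathcal B_\calS)$. Let $P$ be the probability that a poor crossing exists and neither exceptional event occurs. In that case $\mathcal A_\calS$ holds for at least $\binom{\lfloor k/(16L)\rfloor}{r}$ families. By the second and third properties, $\mathcal B_\calS$ never holds for more than $C_1^r$ families, where $C_1$ depends only on $L$. Summing over $\calS$ and using the first property, we get
\[
\binom{\lfloor k/(16L)\rfloor}{r}\,p_0^r\,P\le C_1^r\,Z\big(k-(2L+2)r-2,\,k^A\big).
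\]
By Lemma~\ref{lem:rate}, for small $\delta$ this gives $P\le(C_2\delta)^re^{-\psi k+O(\Delta(k))}$, with $C_2$ independent of $\delta$ and $A$. It remains to choose $\delta\le\min\{\psi,1/(eC_2)\}$ small enough.
\end{proof}

\section{The depth of a sector}\label{sec:sector}
We return to the Poissonized hyperbolic graph $G$. Let $M_S$ be the largest finite value of $T_S$ in the sector $S$, or $-\infty$ if there is none. The variables $M_S$ are independent and identically distributed. Our goal is a ratio limit theorem for
\[
q(t)=\Pr(M_S\ge t).
\]
Fix $\eta_0<\eta<\eta'<1$, take $\varepsilon$ and $\delta$ from Lemma~\ref{lem:pattern}, and put
\[
t_0=\tau/\psi,\qquad j=\lfloor\tau^{\eta'}\rfloor,\qquad N=\lfloor\delta j\rfloor .
\]
Windows are defined by identifying $S$ with an interval that starts at $0$.

For an arc $U$, let $\evA_U(k)$ be the event that $U$ contains at most $\log^3\tau$ crossings with disjoint spans and with at least $k-\log^3\tau$ edges in total. Let $\evB_U(k)$ be the same event with the additional requirement that one of the crossings has $j$ edges and is poor. By Lemma~\ref{lem:cut}, $\evA_U(k)$ holds whenever $U$ contains one taut path, or two that do not touch, with at least $k-O(\log\tau)$ edges in total.

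\begin{lemma}\label{lem:local}
Uniformly for arcs $U$ of length at most $100\ell_0$ and for $t_0/2\le k\le2t_0$,
\[
\Pr(\evA_U(k))\le e^{-\psi k+\tau^\eta}+n^{-2\alpha+o(1)},\qquad
\Pr(\evB_U(k))\le e^{-\psi k-\delta j/2+\tau^\eta}+n^{-2\alpha+o(1)} .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:couple} we may work in $\Gamma$. Shortening the crossings, other than the designated poor one, we may assume that they have exactly $k-\log^3\tau$ edges in total. We sum over their number $r\le\log^3\tau$ and their numbers of edges $k_i$, and we integrate over their ends with the Mecke formula~\cite{LP17}. This costs a factor $e^{O(r\log\tau)}$. Given the ends, the $r$ events are independent, since the spans are disjoint. The $i$-th has probability at most $e^{-\psi k_i+O(\Delta(\tau))}$. This is trivial if $k_i\le\sqrt\tau$, and otherwise it follows from Lemma~\ref{lem:rate} applied to the crossing without its ends. For the poor crossing we use Lemma~\ref{lem:pattern} instead. Finally, $\Delta(\tau)\log^3\tau=o(\tau^\eta)$.
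\end{proof}

\begin{lemma}\label{lem:crude}
Uniformly for $|t-t_0|\le3N$, we have $q(t)=n^{1-\sigma}e^{-\psi t+O(\tau^\eta)}$. In particular, $q(t)=n^{-\sigma+o(1)}$.
\end{lemma}
\begin{proof}
On $\calE$, a vertex with $t\le T_S(v)<\infty$ starts a taut path with at least $t-g-2$ edges. The upper bound thus follows from Lemma~\ref{lem:local} and a union bound over $O(n^{1-\sigma})$ arcs.

For the lower bound, let $k=t+C'\tau^{\eta_0}$ for a large constant $C'$, and let $h=h_k$. By Lemma~\ref{lem:rate} there is an $\ell$ such that $[0,\ell]$ is an $(h,k)$-corridor of $\Gamma$ with probability $e^{-\psi t+O(\tau^\eta)}$. A corridor contains no vertex heavier than $h$, which forces $\ell=O(kh^{2\alpha})$. By Lemma~\ref{lem:couple}, the same estimate holds for the event that $G$ induces such a corridor, with the edges of the line model, on a given arc of length $\ell$.

Let $F$ be the set of points outside this arc that are adjacent to some point of $[0,\ell-33h^2]\times[1,h]$. The expected number of vertices in $F$ is $O(h)$. Consider also the boxes
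\[
[\ell+4^i/8,\ \ell+4^i/4]\times[2^i,2^{i+1}],\qquad 0\le i\le\lceil\log_2\Lambda\rceil .
\]
They are disjoint from $F$, since $4^i/8-4\cdot2^ih\ge-32h^2$. The $i$-th box contains $\Theta(4^{i(1-\alpha)})$ vertices in expectation, so all of them are occupied with probability $\Omega(1)$. Hence, with probability $e^{-\psi t+O(\tau^\eta)}$, the corridor is present, $F$ is empty and all the boxes are occupied.

In that case the boxes provide a path from the right end of the crossing of the corridor to a high vertex. So, on $\calE$, the left end of this crossing is connected to $K$ in $G_S$. Any path from it to $K$ must reach $(\ell-33h^2,\ell]$ before leaving the corridor. By Lemma~\ref{lem:corridor}(i), its depth is at least $k-O(h^2)\ge t$.

The sector contains $n^{1-\sigma}/\tau^{O(1)}$ disjoint translates of the corridor and its boxes. Two given corridors are both present with probability $n^{-2+o(1)}$. Bonferroni's inequality now gives the lower bound, up to an error $n^{-2\sigma+o(1)}+\Pr(\calE^c)$, which is negligible.
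\end{proof}

To compare $q(t+1)$ with $q(t)$, we need places where the depth can be changed by exactly one. A window of $S$ is a \emph{switch} if it holds a pattern and no vertex of $S$ outside the window is adjacent to any point of its inner boxes. The switch is \emph{slow} if its optional box is empty. Its inner vertices are attached to the rest of $G_S$ only through $z_4$ and $z_9$. Going from $z_4$ to $z_9$ through them takes five steps if the switch is slow, and four otherwise. If a shortest path of $G_S$ traverses a pattern, then its window is a switch. Indeed, an outside vertex adjacent to a point of an inner box would be adjacent to the four guards on its side, which are nearer and heavier.

A switch $s$ \emph{separates} a vertex $v$ if $T_S(v)<\infty$, $v$ is not an inner vertex of $s$, and every path in $G_S$ from $v$ to $K$ contains an inner vertex of $s$. Let $V_s$ be the set of vertices separated by $s$, and let $M(s)$ be the maximum of $T_S$ on $V_s$, or $-\infty$ if $V_s$ is empty. The \emph{trunk} of $s$ consists of $s$ and the switches that separate its inner vertices. The \emph{rank} of $s$ is the size of its trunk. The switches that separate a given vertex have ranks $1,2,\ldots$, in the order in which they occur on a shortest path from $K$ to that vertex. The only neighbors of $V_s$ outside $V_s$ are inner vertices of $s$. Consequently, if two distinct switches $s,s'$ have the same rank, then $V_s$ and $V_{s'}$ do not touch.

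We call an arc $U$ \emph{bad for $t$} if $\evA_U(t+j/2)$ or $\evB_U(t)$ holds. The next lemma shows that, away from bad arcs, the patterns on a long shortest path cannot all be bypassed.

\begin{lemma}\label{lem:separate}
Suppose that $\calE$ holds, that $t_0/2\le t\le T_S(v)<\infty$, and that some arc containing all positions within $2\ell_0$ of $v$ is not bad for $t$. Then there is a switch $s$ of rank $N$ such that $V_s$ contains the first $3t/4$ vertices of a shortest path in $G_S$ from $v$ to $K$.
\end{lemma}
\begin{proof}
We work in $G_S$, and $U$ denotes the arc in the statement. Let $\pi$ be a shortest path from $v$ to $K$, and let $\pi_0$ be its maximal low initial part. This part is taut and contains all vertices of $\pi$ of depth greater than $g+1$.

Consider the edges that have $v$ under them and whose ends are not high. Let $\calJ$ be the set of finite depths of their ends. If two such edges do not touch, then by Lemma~\ref{lem:geom}(i) one lies under the other, and their maximum weights differ by a factor of at least $\frac32$. If they touch, the depths of their ends differ by at most $3$. Hence $|\calJ|=O(\log\tau)$.

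Cut $\pi_0$ into $O(\log^2\tau)$ crossings as in Lemma~\ref{lem:cut}. Since $j\log^2\tau=o(t)$, one of them has a subpath $\pi_1$ with $j$ edges whose depths all lie in $[t/8,t/4]$ and differ by more than $j$ from every element of $\calJ$. As $\evB_U(t)$ fails, $\pi_1$ is not poor, so it traverses at least $N$ patterns. Their windows are switches. It suffices to show that each of them separates $v$, for then the switch of rank $N$ separating $v$ comes after all vertices of $\pi$ of depth greater than $t/4$.

Suppose that one of these switches does not separate $v$. Removing its inner vertices splits $\pi$ into a part $\pi^-$ containing $v$ and a part $\pi^+$ ending in $K$, at graph distance at least $4$ from each other. Among the paths that avoid the inner vertices, start in $\pi^-$, and end in $\pi^+$ or at a high vertex, let $\pi'$ be a shortest one.

Assume first that $\pi'$ has at most $j$ edges. The vertices of $\pi^-$ have depth at least $t/8$, so $\pi'$ cannot reach a high vertex and must end in $\pi^+$. Together with a part of $\pi$, it forms a cycle through the switch with at most $2j$ edges. All vertices of this cycle are within graph distance $j$ of $z_4$, so none is high. The cycle joins $z_4$ to $z_9$ without using inner vertices, and therefore has an edge $ee'$ with the inner vertices under it. The path $\pi^+$ starts at $z_4$ or $z_9$ and contains a vertex heavier than $e$ and $e'$. By Lemma~\ref{lem:geom}(i), it touches $\{e,e'\}$. Then $\pi^-$ cannot touch $\{e,e'\}$, as it is at distance at least $4$ from $\pi^+$. By the same lemma, $\pi^-$ lies under $ee'$. Thus $T_S(e)\in\calJ$, while $|T_S(e)-T_S(z_4)|\le j$. This contradicts the choice of $\pi_1$.

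So $\pi'$ has more than $j$ edges. Number its vertices from $0$, and let $\pi''$ be the subpath from vertex $2$ to vertex $j-1$. By the minimality of $\pi'$, this subpath is low and does not touch $\pi$. Its span contains no vertex of $\pi$, since otherwise Lemma~\ref{lem:geom}(i) would make the end of $\pi$ in $K$ lighter than a vertex of $\pi''$. In particular its span contains no inner vertex of the switch, so $\pi''$ is taut. It lies within distance $\ell_0+2j\Lambda^2\le2\ell_0$ of $v$. The paths $\pi_0$ and $\pi''$ show that $\evA_U(t+j/2)$ holds, again a contradiction.
\end{proof}

We are ready for the main lemma.

\begin{lemma}\label{lem:ratio}
Uniformly for $|t-t_0|\le N-1$, we have $q(t+1)/q(t)\to e^{-\psi}$.
\end{lemma}
\begin{proof}
Let $\Xi(t)$ be the number of switches $s$ in $S$ of rank $N$ with $M(s)\ge t$, and let $Q(t)=\EE\,\Xi(t)$. We first show that
\begin{equation}\label{eq:Qq}
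Q(t)=(1+o(1))q(t)\qquad\text{uniformly for }|t-t_0|\le3N .
\end{equation}
For each window of $S$, consider the arc of length $40\ell_0$ centered at it. By Lemmas~\ref{lem:local} and~\ref{lem:crude}, and since $\tau^\eta=o(j)$, the expected number of these arcs that are bad for $t$ is at most $q(t)e^{-\Omega(j)}$. Clearly $\Xi(t)\ge1$ implies $M_S\ge t$. By Lemma~\ref{lem:separate}, the converse holds if $\calE$ occurs and none of the arcs is bad. So $\Pr(\Xi(t)\ge1)=(1-o(1))q(t)$, and it suffices to show that the expected number of pairs of distinct switches counted by $\Xi(t)$ is $o(q(t))$. The contribution of $\calE^c$ is negligible.

Suppose that $\calE$ holds, and let $s$ be counted by $\Xi(t)$. By Lemma~\ref{lem:high}, $V_s$ contains no high vertex. So a path from a deepest vertex $v_s$ of $V_s$ to $s$ is low, and $v_s$ is within distance $\ell_0$ of $s$. Hence $\evA_U(t)$ holds for the arc $U$ of length $5\ell_0$ centered at $s$. By independence, pairs of switches more than $10\ell_0$ apart contribute at most $n^{-2\sigma+o(1)}=o(q(t))$.

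Now let $s,s'$ be a closer pair, and suppose that the arc of length $40\ell_0$ centered at $s$ is not bad. Lemma~\ref{lem:separate} applies to $v_s$ and $v_{s'}$, and the switches it provides must be $s$ and $s'$. So $V_s$ and $V_{s'}$ contain taut paths with $3t/4$ vertices each, and these paths do not touch. This makes the arc bad after all. Thus close pairs contribute at most $O(\ell_0)q(t)e^{-\Omega(j)}=o(q(t))$, which proves~\eqref{eq:Qq}.

Next, fix a window $s$ and a set $\Sigma\ni s$ of $N$ windows. The event that $s$ is a switch with trunk $\Sigma$ does not depend on the contents of the optional boxes of $\Sigma$. On this event, every path from $V_s$ to $K$ passes through each switch of $\Sigma$. Hence $M(s)$ is the number of slow switches in $\Sigma$ plus a quantity that does not depend on those contents. The optional boxes are empty independently, with a probability $p$ that converges to a limit in $(0,1)$. Summing over $s$ and $\Sigma$ gives the exact identity
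\[
Q(t)=\sum_{i=0}^N\binom Ni p^i(1-p)^{N-i}\,Q^0(t-i)
\]
for some nonnegative function $Q^0$. Put $\widetilde Q(t)=e^{\psi t}Q(t)$ and $\tilde p=pe^\psi/(1-p+pe^\psi)$, and let $b_i=\Pr(\mathrm{Bin}(N,\tilde p)=i)$. Then, for some nonnegative function $f$,
\begin{equation}\label{eq:conv}
\widetilde Q(t)=\sum_ib_i\,f(t-i),\qquad \widetilde Q(t+1)=\sum_ib_{i+1}\,f(t-i).
\end{equation}

By~\eqref{eq:Qq} and Lemma~\ref{lem:crude}, $\widetilde Q(t)=n^{1-\sigma}e^{O(\tau^\eta)}$ for $|t-t_0|\le3N$. Some $b_i$ is at least $1/(N+1)$, so~\eqref{eq:conv} implies $f(u)\le n^{1-\sigma}e^{O(\tau^\eta)}$ for $|u-t_0|\le2N$. Fix a small $\rho>0$, and let $|t-t_0|\le N-1$. In both sums of~\eqref{eq:conv}, the terms with $|i-\tilde pN|>\rho N$ contribute at most
\[
n^{1-\sigma}e^{O(\tau^\eta)-\Omega(\rho^2N)}=o(\widetilde Q(t)).
\]
For the remaining terms,
\[
\frac{b_{i+1}}{b_i}=\frac{(N-i)\tilde p}{(i+1)(1-\tilde p)}=1+O(\rho).
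\]
As $\rho$ is arbitrary, $\widetilde Q(t+1)/\widetilde Q(t)\to1$. The lemma follows from~\eqref{eq:Qq}.
\end{proof}

\section{The fluctuations of the diameter}\label{sec:diam}
We now work in $G_{\alpha,C}(n)$, although $q(t)$ keeps its meaning from the Poissonized model. Let $M_1\ge M_2$ be the two largest of the $m$ values $M_S$. We first show that they determine $H$, and that they determine $D$ up to one unit.

\begin{lemma}\label{lem:diam}
With probability $1-n^{-\Omega(1)}$ the following holds. If $M_2\ge(1-\sigma/20)t_0$, then $H=M_1$ and $|D-M_1-M_2|\le1$, and $D$ is the diameter of the component of $K$.
\end{lemma}
\begin{proof}
Call a taut path \emph{long} if it has at least $(1-\sigma/4)t_0$ edges. With probability $1-n^{-\Omega(1)}$:
\begin{enumerate}[label=(\alph*)]
\item $\calE$ holds, and no weight exceeds $n^{1/(2\alpha)+\sigma}$;
\item no taut path has more than $(1+\sigma/20)t_0$ edges;
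\item no long path comes within distance $n^{1-2\sigma}$ of the boundary of a sector;
\item no two long paths that do not touch meet the same sector.
\end{enumerate}
The bound on the weights follows from the first moment. For the rest we use Lemmas~\ref{lem:local} and~\ref{lem:depoisson}. A union bound over $O(n)$ arcs proves (b), and also (d) for paths within distance $10\ell_0$ of each other. A given arc of length $2\ell_0$ contains a long path with probability at most $n^{-1+\sigma/4+o(1)}$. So (c) fails with probability at most $n^{-3\sigma/4+o(1)}$. By independence in the Poissonized model, the remaining case of (d) fails with probability at most $n^{2-\sigma}n^{-2+\sigma/2+o(1)}$.

Assume (a)--(d). By (b), all finite depths are at most $(1+\sigma/20)t_0+O(g)$. Put $w_*=n^{\alpha-1/2+\sigma}$. By $\calE$, every vertex outside $K$ of weight at least $w_*$ has a neighbor in $K$ within distance $O(n^\alpha\tau^2)$.

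Call a vertex $v\in S$ \emph{deep} if $T(v)$ or $T_S(v)$ is finite and at least $(1-\sigma/5)t_0$. We claim that then $T(v)=T_S(v)$. Clearly $T(v)\le T_S(v)$. Follow a shortest path in the whole graph from $v$ to $K$ until its first vertex of weight at least $w_*$. If this vertex is not in $K$, step to a nearby neighbor in $K$. The result is still a shortest path to $K$, and it has $O(\ell_0)$ edges. By (a) and the choice of $\sigma$, each edge has length $O(w_*n^{1/(2\alpha)+\sigma}+n^\alpha\tau^2)=O(n^{1-3\sigma})$. Since $v$ starts a long path, (c) shows that the path just constructed stays in $S$. This proves the claim, and hence $H=M_1$.

For the upper bound on $D$, note that $M_1+M_2\ge(2-\sigma/10)t_0$, and let $u,v$ be at finite graph distance at least $(2-\sigma/10)t_0$. By (b), a shortest path between them is not low, so both are in the component of $K$. By (b) and Lemma~\ref{lem:high}, the low initial and final parts of this path are both long. They do not touch, so by (d) the vertices $u$ and $v$ lie in different sectors. Their distance is at most $T(u)+T(v)+1$, which also shows that both are deep. Hence their distance is at most $M_1+M_2+1$.

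For the lower bound, let $u$ and $v$ attain $M_1$ and $M_2$ in different sectors. They are deep, so by (c) their positions are at least $n^{1-2\sigma}$ apart. If a shortest path between them meets $K$, it has at least $T(u)+T(v)$ edges. Otherwise its weights are $O(\sqrt n)$, and one of its $O(\ell_0)$ edges has length at least $n^{1-2\sigma-o(1)}$. Both ends of this edge have weight at least $n^{1/2-2\sigma-o(1)}\ge w_*$, so both are adjacent to $K$. The path then has at least $(T(u)-1)+1+(T(v)-1)$ edges. Thus $D\ge M_1+M_2-1$. By (b), all other components have smaller diameter.
\end{proof}

We can now define the centering. Let $t_1$ be the largest integer with $mq(t_1)\ge1$, and put
\[
a_n=t_1+\frac1\psi\log\big(mq(t_1)\big).
\]
By Lemma~\ref{lem:crude}, $t_1=t_0+O(\tau^\eta)$, and by Lemma~\ref{lem:ratio}, $a_n=t_1+O(1)$. The definition does not involve $\eta$, so~\eqref{eq:an} holds. Lemma~\ref{lem:ratio} also gives
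\begin{equation}\label{eq:tail}
mq(t)=(1+o(1))e^{-\psi(t-a_n)}\qquad\text{for }t=t_1+O(1),
\end{equation}
and, for all integers $0\le s\le N/2$,
\begin{equation}\label{eq:tail2}
mq(t_1+s)=O(e^{-\psi s/2}),\qquad mq(t_1-s)\ge e^{\psi s/2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\frac12<\alpha<1$ and $C\in\RR$. There are $\psi>0$ and real numbers $a_n$ satisfying~\eqref{eq:an} with the following property. Let $X_1\ge X_2$ be the two largest points of a Poisson process on $\ZZ$ with mean $e^{-\psi(t-a_n)}$ on $\{t,t+1,\ldots\}$. This process can be coupled with $G_{\alpha,C}(n)$ so that a.a.s.
\[
H=X_1\qquad\text{and}\qquad|D-(X_1+X_2)|\le1 .
\]
In particular, $\Pr(H<t)=\exp(-e^{-\psi(t-a_n)})+o(1)$ uniformly in $t\in\ZZ$. Moreover, $D$ is a.a.s.\ the diameter of the giant component.
\end{theorem}
\begin{proof}
Fix an integer $s\ge0$. For each $t$ with $|t-t_1|\le s$, count the sectors with $M_S=t$, and also count the sectors with $M_S>t_1+s$. The variables $M_S$ are independent in the Poissonized model. By Lemma~\ref{lem:depoisson}, applied to any fixed number of sectors, and by~\eqref{eq:tail}, the joint factorial moments of these counts in $G_{\alpha,C}(n)$ differ by $o(1)$ from those of the corresponding counts of the Poisson process. The means are bounded. By the method of moments, applied along subsequences on which $a_n-t_1$ converges, the total variation distance between the two vectors of counts tends to $0$.

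The probability that $X_1>t_1+s$ or $X_2<t_1-s$ tends to $0$ as $s\to\infty$, uniformly in $n$. So the total variation distance between $(M_1,M_2)$ and $(X_1,X_2)$ tends to $0$. Lemma~\ref{lem:diam} completes the proof.
\end{proof}

The same estimates control the moments of the diameter.

\begin{corollary}\label{cor:moments}
For every fixed $p\ge1$ we have $\EE|D-2a_n|^p=O(1)$. In particular, for every $\eta>1/(2-\alpha)$,
\[
\EE D=2a_n+O(1)=\frac2\psi\log n+O(\log^\eta n).
\]
For every fixed $r$ there is a $c>0$ such that, for large $n$, no set of $r$ integers contains $D$ with probability greater than $1-c$. Consequently, $\mathrm{Var}\,D=\Theta(1)$.
\end{corollary}
\begin{proof}
Let $0\le s\le N/2$. By Lemma~\ref{lem:depoisson} and~\eqref{eq:tail2}, $\Pr(M_1\ge t_1+s)=O(e^{-\psi s/2})$. If $M_2<t_1-s$, then at most one of the first $\lfloor m/2\rfloor$ sectors has $M_S\ge t_1-s$. By Lemma~\ref{lem:depoisson}, this has probability $O((1+\mu)e^{-\mu})$, where $\mu=\lfloor m/2\rfloor q(t_1-s)\ge\frac13e^{\psi s/2}$. Lemma~\ref{lem:diam} now gives
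\[
\Pr\big(|D-2t_1|>2s+1\big)=O(e^{-\psi s/2})+n^{-\Omega(1)} .
\]
Also $D=O(\ell_0)$ on $\calE$, and $D\le n$ always. Since $\ell_0^p(e^{-\Omega(N)}+n^{-\Omega(1)})+n^p\,\Pr(\calE^c)=o(1)$, the moments are bounded.

For each fixed $s$, the probability that $X_1=X_2=t_1+s$ is bounded away from $0$. Taking $s=0,2,\ldots,2r$ in Theorem~\ref{thm:main} gives $r+1$ disjoint sets of integers, each of which contains $D$ with probability bounded away from $0$. A set of $r$ integers misses one of them.
\end{proof}

\section{Conclusion}
For $\frac12<\alpha<1$, the diameter of a random hyperbolic graph stays within a window of bounded width around $2a_n$, and within one unit of an explicit functional of a Poisson process. Two questions remain open. The first is the law of the correction $D-M_1-M_2\in\{-1,0,1\}$, which depends on how the two branches enter the center clique. The second is the true size of $a_n-\psi^{-1}\log n$. We have no reason to think that the exponent $1/(2-\alpha)$ in~\eqref{eq:an} is optimal, and we do not know whether $a_n$ has an expansion of the form $\psi^{-1}\log n+c\log\log n+O(1)$.

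\end{document}
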